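\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{Accurate generation of rare-event dynamics based on count-conserving multi-level Generative Adversarial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generative Adversarial Networks (GANs) can learn stochastic dynamics on a lattice, and averaging over several Generators improves their accuracy. Training, however, stops at a finite distance $\delta$ from the ideal value of the loss. Here we study how this gap propagates to physical observables. If unconstrained frames are generated one at a time, in any order, the mean number of steps $\tau$ between passages from one well to another is guaranteed only for $\delta\ll1/\tau$. We introduce a scheme that first draws the number of passages in a block of $\ell$ steps, and then recursively bisects the block and the count together. The length $\ell$ need only exceed $\tau$ and the mixing time by a logarithmic factor. We prove that, along an endless generated trajectory, the errors on the equilibrium distribution, on time correlations at all lags and on the first-passage time distribution are $O(\sqrt{\delta\log\ell})$. The relative error on $\tau$ is $O(\sqrt\delta)$, and transition paths are also controlled. Constants are explicit and independent of the size of the system. For an activated process with barrier $\Delta E$, the tolerable gap thus rises from order $e^{-\Delta E/k_BT}$ to order $k_BT/\Delta E$, still with about one Generator call per frame. All results are analytical.
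\end{abstract}

\maketitle

\section{Introduction}

A Generative Adversarial Network (GAN)~\cite{goodfellow} learns to sample a distribution known only through examples, by training a Generator against a Discriminator. When both networks are conditioned~\cite{mirza} on the present state of a physical system, the Generator becomes a surrogate for one step of its stochastic evolution and can be iterated to produce trajectories~\cite{yeo,stinis}.

Lanzoni, Pierre-Louis and Montalenti~\cite{lpm} tested this idea on lattice diffusion in a double well. They stabilized training by noise injection and advanced each step with a Generator picked at random among those saved near Nash equilibrium. This multi-model procedure reproduced the equilibrium distribution, and a mean passage time of about 95 steps to within 3\%. It was later extended to many-particle surface dynamics, with deviations of a few percent~\cite{lpbm}. More recently, an iterated diffusion model reproduced the mean passage time of driven colloids to within 1\%~\cite{tan}.

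These accuracies are empirical, and the available theory does not extend them to high barriers. Guarantees for learned transition kernels deteriorate with the time horizon~\cite{xu}. A Jensen--Shannon error $\delta$ per step gives an error $O(\sqrt{\delta h})$ over $h$ steps, by the chain rule for the Hellinger distance~\cite{jayram,foster}, and related amplification phenomena are known in autoregressive learning~\cite{fbm,rohatgi}. For passage statistics the relevant horizon is the mean passage time $\tau$, which at fixed time step grows exponentially with the barrier.

Generating distant frames first and filling in the rest is a known remedy for error accumulation. It goes back to L\'evy's construction of Brownian motion and is used for time series~\cite{naomi} and videos~\cite{nuwa,dcarl,ats}. Reference~\onlinecite{dcarl} includes a perturbation analysis of the drift. In molecular dynamics, models have been trained at several lags~\cite{ito} and for interpolation~\cite{mdgen}. To our knowledge, none of these works bounds the error on passage statistics. We will see that reordering the frames cannot by itself improve such a bound, because one wrong frame can create a passage.

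In this work, we replace the factor $\tau$ by its logarithm. Two ingredients are needed. The number of passages is generated at the coarsest scale and conserved exactly under bisection, and the loss gives rare blocks that contain a passage as much total weight as ordinary ones. Several tools are borrowed. Recursive splitting of counts comes from multiscale Poisson models~\cite{kolaczyk}, and bisection conditioned on path summaries from the exact simulation of Brownian paths~\cite{beskos}. Labelling by the last visited well is standard in rate theory~\cite{vanerp,tpt}, and the proof follows a size-biased line of descent, as in the theory of branching processes~\cite{lpp}. Our contribution is the resulting generative scheme and its error bounds.

Section~\ref{sec:methods} defines the process, the training set and the losses. Section~\ref{sec:results} first shows the limits of existing schemes and then gives the bounds on equilibrium and kinetic properties. It ends with a comparison at equal Generator quality and with the amount of data required. The longer proofs are collected in the appendices.

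\section{Methods}
\label{sec:methods}

\subsection{Stochastic process and observables}

Let $x_t$, $t\in\mathbb Z$, be a stationary, irreducible and aperiodic Markov chain on a finite set of lattice configurations. Time is measured in units of the interval $\Delta t$ between snapshots, or frames. The dimension is arbitrary and detailed balance is not required. Two disjoint, nonempty sets of states $A$ and $B$ are called wells. In the model of Ref.~\onlinecite{lpm} they are the two minima of the potential.

Let $s_t\in\{A,B\}$ be the last well visited up to time $t$. The labelled state $y_t=(x_t,s_t)$ is again a stationary Markov chain, with law $\pi$. A \emph{passage} occurs at time $t$ if $s_t\neq s_{t-1}$, and we define $\tau$ by
\begin{equation}
1/\tau=\Pr(s_t\neq s_{t-1}).
\end{equation}

For a passage at time $t$, let $t^+$ be the time of the next one. Then $W=t^+-t$ is the first-passage time from one well to the other, and its average over passages is $\tau$. If $t^\circ$ is the last time before $t^+$ spent in a well, the sequence $(x_{t^\circ},\dots,x_{t^+})$ is the \emph{transition path}. Its mean duration, the average of $t^+-t^\circ$, is denoted by $\lambda$.

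A tilde marks generated quantities. Errors are measured by the total variation distance $\TV(p,q)=\frac12\sum|p-q|$.

\subsection{Training set}

Fix a length $\ell=2^n$ with $n\ge1$. A \emph{block of order} $k$, for $0\le k\le n$, is an interval $(u,u+2^k]$ with $u$ a multiple of $2^k$. Blocks of order $n$ form the top level. The \emph{descriptor} of a block is
\begin{equation}
\xi=(y_u,\;y_{u+2^k},\;N),
\end{equation}
where $N$ is the number of passages in the block. For $k\ge1$, its \emph{split} consists of the labelled state at the midpoint and the number $N'$ of passages in the left half. The right half then contains $N-N'$ passages, so the split determines the descriptors of both halves.

We write $p$ for the law of a top-level descriptor and $S_k(\cdot|\xi)$ for the conditional law of a split of order $k$. The training set consists of top-level descriptors and of descriptor--split pairs, read from stationary trajectories. Each pair also carries a flag $\chi$, equal to $1$ if the right end of the block lies strictly inside a transition path and to $0$ otherwise. Examples receive the weights
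\begin{equation}
\label{eq:w}
w_\tp=\frac13\Big(1+\frac{\tau N}{\ell}\Big),\qquad
w_k=\frac13\Big(1+\frac{\tau N}{2^k}+\frac{\tau\chi}{\lambda}\Big).
\end{equation}
Since $\E N=2^k/\tau$ at order $k$ and $\E\chi=(\lambda-1)/\tau$, the weights have mean at most one. They amount to drawing blocks around a random time, around a random passage, and along transition paths. Using estimates of $\tau$ and $\lambda$ that are correct within a constant factor only changes the constants below.

\subsection{GAN approach}

The top level uses two Generators. The first draws the \emph{anchors} $y_0,y_\ell,y_{2\ell},\dots$ independently, from a law $\tilde\pi$. The second draws the count $N$ given two consecutive anchors. Together they define a law $\tilde p$ of top-level descriptors. For each $k=1,\dots,n$, a conditional Generator draws splits from a law $\tilde S_k(\cdot|\xi)$.

Outputs obey a constraint that involves only the wells. A labelled state $(x,s)$ is \emph{valid} if $x$ is not in the well opposite to $s$. A descriptor $((x,s),(x',s'),N)$ of order $k$ is \emph{admissible} if
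\begin{itemize}
\item both states are valid;
\item $N$ is even exactly when $s=s'$;
\item $0\le N\le2^k$, with $N=2^k$ allowed only if $x'$ is in the well $s'$.
\end{itemize}
A split is admissible if both halves are. True outputs are always admissible, and an admissible choice always exists (Appendix~\ref{app:gen}).

Noise is added to true and generated outputs to regularize training~\cite{arjovsky,lpm}, but not to the conditioning variables. Each component of the noise is confined to $(-\frac12,\frac12)$, so that rounding recovers a true sample exactly, as in dequantization~\cite{theis}. During generation the noisy output is rounded, and replaced by a fixed allowed value if it violates the constraint. The laws $\tilde p$ and $\tilde S_k$ refer to these final outputs.

The quality of level $k\in\{1,\dots,n,\tp\}$ is measured by its \emph{loss gap}
\begin{equation}
\label{eq:gap}
\delta_k=\sup_D\frac12\Big\{\E_{\rm data}\big[w_k\log 2D\big]+\E_{\rm gen}\big[w_k\log 2(1-D)\big]\Big\},
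\qquad \delta=\max_k\delta_k .
\end{equation}
The supremum is over all Discriminators with scores in $(0,1)$. True and generated splits share the same true descriptor and the same weight. At the top level, each sample is weighted according to its own count. A Discriminator that sees samples before rounding could round them itself, so its optimal gap is an upper bound on $\delta_k$.

For unit weights, Eq.~(\ref{eq:gap}) is the amount by which the optimal Discriminator loss falls below the Nash value $\log2$, that is, the Jensen--Shannon divergence~\cite{goodfellow}. Apart from admissibility, nothing is assumed about the splits produced from inputs that never occur in the true process.

\section{Results}
\label{sec:results}

\subsection{Limits of frame-by-frame generation and of input noise}

Three examples show what has to be overcome. Their gaps follow from the elementary inequalities~(\ref{eq:j}) of Appendix~\ref{app:tools}.

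\emph{Leaks.} Take any system, and any scheme in which each call returns one unconstrained frame, in a fixed order and with any conditioning. Let each call be exact, except that with probability $\eta$ it returns a state in a well chosen by a fair coin. The gap is at most $\eta\log2$, whatever the distribution of the inputs. Faulty frames have density $\eta$. Two consecutive ones lie in different wells with probability $1/2$, and then enclose a passage. Hence
\begin{equation}
\label{eq:leak}
\tilde\tau\le2/\eta ,
\end{equation}
however high the barrier. A gap below $4/\tau$ is thus compatible with an error of a factor two. This applies to iterated Generators and to plain midpoint infilling. The multi-model average does not help, since a mixture of such Generators leaks at their mean rate.

\emph{Drifts.} Take a walker on $\{0,\dots,L\}$, $L\ge2$, that hops to each neighbor with probability $1/4$. With the wells at the two ends, $\tau=2L(L+1)$. Let a one-step Generator hop to the right and left with probabilities $(1\pm\varepsilon)/4$, where $\varepsilon=1/L$. Its gap is at most $\varepsilon^2/2\le2/\tau$. Yet the equilibrium probabilities of the two ends, which should be equal, have ratio $[(1+\varepsilon)/(1-\varepsilon)]^L\ge e^2$.

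\emph{Input noise.} In Ref.~\onlinecite{lpm}, Gaussian noise of width $\sigma$ is also added to the conditioning state, in training and in generation. At exact Nash equilibrium the Generator then redraws the present state from its posterior given the noisy input, and makes one true step. Consider two sites $0$ and $1$ with flip probability $1/\tau$. With $\phi$ the density of the noise, the redrawn state is wrong with probability
\begin{equation}
\alpha=\int\frac{\phi(v)\,\phi(v-1)}{\phi(v)+\phi(v-1)}\,dv .
\end{equation}
Since $\frac12\min(a,b)\le ab/(a+b)\le\frac14(a+b)$, we have $\Phi(-1/(2\sigma))\le\alpha\le1/2$, where $\Phi$ is the normal distribution function. The generated flip probability $\alpha+(1-2\alpha)/\tau$ is therefore at least $\alpha$. For the value $\sigma=0.25$ of Ref.~\onlinecite{lpm}, this gives $\tilde\tau<44$ for every $\tau$, even at zero gap. This is why we leave the conditioning variables free of noise.

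\subsection{Multi-level generation of trajectories}

A trajectory is built one top-level block at a time. The next anchor and the count are drawn, and the block is bisected down to single steps. This takes $\ell+1$ calls for $\ell$ frames. Admissibility ensures that the passages actually made by the generated frames are exactly those counted by the descriptors (Appendix~\ref{app:gen}). A faulty split can displace a passage, but cannot create or destroy one.

The multi-model procedure of Ref.~\onlinecite{lpm} can be retained, by picking a saved Generator at random at every call. The gaps then refer to the averaged laws. By convexity, the gap of an averaged splitting Generator is at most the mean gap of its members.

Drawing anchors independently is an approximation, whose cost is included in $\delta_\tp$. With exact Generators this cost is at most
\begin{equation}
\label{eq:beta}
\beta=\tau\,2^{-\lfloor\ell/\tmix\rfloor},
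\end{equation}
where $\tmix$ is the mixing time of $y_t$ (Appendix~\ref{app:length}). Any $\ell\ge\tmix\lceil\log_2(\tau/\delta)\rceil$ makes $\beta$ smaller than or equal to a target gap $\delta$. Hence $n=O(\log\tau)$ at fixed $\delta$ whenever $\tmix$ is bounded by a power of $\tau$. For the double well of Ref.~\onlinecite{lpm} we show that $\tmix=O(\tau)$, so that one can take
\begin{equation}
n=\log_2\tau+\log_2\log_2(\tau/\delta)+O(1).
\end{equation}

The generated blocks are a shift-invariant function of independent random numbers, and so form a stationary ergodic sequence. Frequencies measured along a single endless trajectory therefore converge almost surely. The generated laws below are these limits. We assume $\delta<1/12$ throughout.

\subsection{Equilibrium distribution and time correlations}

\begin{theorem}
\label{th:eq}
For any $r\ge1$ and any integers $0\le t_1<\dots<t_r$, the generated and true laws of $(y_{t+t_1},\dots,y_{t+t_r})$, averaged over $t$, satisfy
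\begin{equation}
\label{eq:corr}
\TV\le7\sqrt{\big[r(n+12)-11\big]\,\delta}.
\end{equation}
In particular, the error on the equilibrium distribution is at most $7\sqrt{(n+1)\delta}$.
\end{theorem}

The bound depends neither on the lags nor on the length of the trajectory. The reason is that a frame is determined by one top-level descriptor and at most $n$ splits. The proof is given in Appendix~\ref{app:eq}.

\subsection{Kinetic properties}

\begin{theorem}
\label{th:kin}
The generated mean passage time satisfies
\begin{equation}
\label{eq:tau}
\big|\sqrt{\tau/\tilde\tau}-1\big|\le\sqrt{12\,\delta}.
\end{equation}
The generated and true joint laws of the starting well and of the first-passage time $W$ satisfy
\begin{equation}
\label{eq:fpt}
\TV\le7\sqrt{\big(2n+2+4\tau/\ell\big)\,\delta}.
\end{equation}
If the whole transition path is included in the joint law, then
\begin{equation}
\label{eq:path}
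\TV\le7\sqrt{\big(2n+2+4\tau/\ell+\lambda\big)\,\delta}.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:kin}. Equation~(\ref{eq:fpt}) holds at the resolution of a single step, and does not assume exponential waiting times. Each direction accounts for half of the passages, so the law for a given direction obeys twice the bound. Equation~(\ref{eq:path}) involves the time $\lambda$ needed to cross the barrier, which for an activated process is much shorter than the waiting time $\tau$.

As an illustration, take $\tau=10^9$, $n=36$ and $\delta=10^{-6}$. The bounds give errors of at most $0.043$ on the equilibrium distribution, $0.061$ on the first-passage law and $0.7\%$ on $\tau$. By Eq.~(\ref{eq:leak}), a frame-by-frame scheme with the same gap may underestimate $\tau$ by a factor of $500$.

One may also draw each anchor conditionally on the previous one. No mixing condition is then needed, and $\ell$ may be shorter than $\tau$. Theorem~\ref{th:kin} holds with the same proof, provided that $\tilde\tau$ and the starting passage refer to the first block. Equation~(\ref{eq:fpt}) then interpolates between $\sqrt{\delta\tau}$ for short blocks and $\sqrt{\delta\log\tau}$ for $\ell\approx\tau$.

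\subsection{Tolerance to Generator errors}

One-step and multi-level schemes minimize different losses, so the gain might be suspected to come from the normalization of $\delta$. The next statement describes the Generators without reference to any loss.

\begin{proposition}
\label{pr:fault}
Suppose that each output (a split, or a top-level descriptor as a whole) is drawn as follows. With probability $1-\eta$ it follows a law whose probabilities are within a relative error $\varepsilon\le1$ of those of exact Generators. Otherwise it follows an arbitrary admissible law. Suppose also that faulty top-level counts have mean at most $\kappa\ell/\tau$, with $\kappa\ge1$. Then
\begin{equation}
\delta\le2\varepsilon^2+\kappa\eta+8\beta .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:length}. For bounded $\kappa$, negligible $\beta$, $\ell\ge\tau$ and $n=O(\log\tau)$, equilibrium and first-passage properties are therefore accurate as soon as
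\begin{equation}
\eta\ll1/\log\tau,\qquad\varepsilon\ll1/\sqrt{\log\tau}.
\end{equation}
The leak and drift examples show that a general guarantee for one-step generation requires $\eta\ll1/\tau$ and $\varepsilon\ll1/\sqrt\tau$.

The remaining logarithm is not an artifact of the dyadic order. Suppose that $\ell=2^n$ frames are produced one per call in any fixed order, each call receiving the nearest existing frame on either side. Linking each frame to the more recent of these neighbors gives a binary tree, in which at least half of the frames lie at depth $n$ or more, the root having depth one. Let each call return an unphysical configuration with probability $\eta$, and always do so when it receives one. The gap is at most $\eta\log2$, while the expected fraction of unphysical frames is at least $\frac12[1-(1-\eta)^n]$. All such orders thus require $n\delta\ll1$. We make no optimality claim for arbitrary architectures.

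\subsection{Model selection from finite data}

Coarse levels are trained on few independent examples. Their cost in data is nevertheless moderate. Let $m=\max_y\E[N\,|\,y_0=y]$ for a top-level block. This number measures how strongly passages cluster, and equals $\ell/\tau$ for the two-site system.

\begin{proposition}
\label{pr:data}
Let the data be $K\ge2$ independent stationary labelled segments of length $\ell\ge\tau$. For each level, fix independently of the data a list of at most $M$ candidate Generators, one of which has gap at most $\delta$. Suppose that top-level candidates return no count above $\bar N=\lceil2m\rceil\lceil\log_2K\rceil$. Then candidates can be selected from the data so that Eqs.~(\ref{eq:corr})--(\ref{eq:fpt}) hold in expectation, with $\delta$ replaced by
\begin{equation}
C\,m\log K\,\Big(\delta+\frac{\log2M}{K}\Big),
\end{equation}
where $C$ is a universal constant.
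\end{proposition}

The proof is in Appendix~\ref{app:data}. For the two-site system the data are $K\ell$ independent trials with success probability $1/\tau$. For large $\tau$, no method determines $\tau$ with a relative error of smaller order than $\sqrt{\tau/(K\ell)}$. When $\ell/\tau$ is logarithmic, Proposition~\ref{pr:data} matches this limit up to logarithmic factors. The selection rule uses probability ratios between candidates, so the statement concerns data and not computing time.

\section{Conclusions}

We have shown that the precision required of a generative model of stochastic dynamics need not grow exponentially with the barrier. Frame-by-frame generation, including its multi-model version, is guaranteed only for loss gaps below $1/\tau$. Conserving the number of passages under bisection, and weighting the loss accordingly, relaxes this condition to $1/\log\tau$ when the mixing time is at most a power of $\tau$. A single generated trajectory then has accurate equilibrium statistics, time correlations and first-passage times. Its transition paths are accurate too if $\lambda\delta\ll1$. The proofs use only the laws of the outputs, and so apply equally to diffusion models.

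These results bound errors in terms of the gap that training achieves. They do not show that a given network will reach a small gap, and a finite Discriminator can underestimate it. The scheme also requires known wells and stationary data containing passages, whereas one-step models can attempt to extrapolate from short trajectories. It has not been tested numerically, and its advantage is expected at large $\tau$. Many-particle systems at low temperature are a natural first application.

\section*{Data Availability Statement}

No data were generated and no simulations were performed in this study.

\appendix

\section{Generation procedure}
\label{app:gen}

After drawing $y_0$, the following operations are repeated for $u=0,\ell,2\ell,\dots$
\begin{enumerate}
\item Draw the anchor $y_{u+\ell}$, then the count $N$ given $y_u$ and $y_{u+\ell}$.
\item For $k=n,\dots,1$, draw a split for each block of order $k$ in $(u,u+\ell]$, and form the descriptors of its halves.
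\item Output the frames $x_{u+1},\dots,x_{u+\ell}$.
\end{enumerate}

\emph{Admissible outputs exist.} Two valid anchors admit $N=0$ or $N=1$, because $\ell\ge2$. Every admissible descriptor is realized by some sequence of configurations, possibly of zero probability. Indeed, one can change well at each of the first $N$ steps, and then move to $x'$ and stay there. If $N=2^k$, the last change is made directly to $x'$. The two halves of this sequence provide an admissible split.

\emph{Counts are exact.} An admissible descriptor of order $0$ has one of two forms. Either $N=0$, $s'=s$ and $x'$ is outside the opposite well, or $N=1$, $s'\ne s$ and $x'$ is in the well $s'$. In both cases the label is updated by its defining rule, and $N$ indicates whether a passage occurs. Counts add up under bisection, so they are exact at every order.

\emph{The true process has the same structure.} By the Markov property, the pieces of trajectory in the blocks of order $k$ are independent given all their endpoints. Each count is a function of its own piece, so they remain independent when the counts are also given. Coarser descriptors are functions of those of order $k$. Hence, given all descriptors of order at least $k$, the splits of order $k$ are independent with laws $S_k(\cdot|\xi)$. The true process is therefore obtained by applying operation 2, with $S_k$ in place of $\tilde S_k$, to the true top-level descriptors.

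\section{Loss gap and Hellinger distance}
\label{app:tools}

Maximizing Eq.~(\ref{eq:gap}) separately for each value of the sample gives a weighted sum of the terms
\begin{equation}
j(a,b)=\frac a2\log\frac{2a}{a+b}+\frac b2\log\frac{2b}{a+b},
\end{equation}
where $a$ and $b$ are the true and generated probabilities. For splits we use here that $\chi$ depends only on the right endpoint and on the future. Given $\xi$, it is thus independent of the split.

The function $j$ is convex. It equals $(a+b)/2$ times the relative entropy of a coin of bias $a/(a+b)$ with respect to a fair coin. We bound this entropy below by Pinsker's inequality, and above by the $\chi^2$ divergence or by $\log2$. Using $a+b\le(\sqrt a+\sqrt b)^2\le2(a+b)$, we obtain
\begin{equation}
\label{eq:j}
\frac{(\sqrt a-\sqrt b)^2}{4}\le j(a,b)\le\frac{(a-b)^2}{2(a+b)}\le(\sqrt a-\sqrt b)^2,
\qquad j(a,b)\le\frac{a+b}{2}\log2 .
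\end{equation}

Let $H^2(p,q)=\sum(\sqrt p-\sqrt q)^2$. The Hellinger distance $H$ is a metric, and does not increase when the same random map is applied to both laws. Set $e_k(\xi)=H^2(S_k(\cdot|\xi),\tilde S_k(\cdot|\xi))$. With expectations over a true block of order $k$, define
\begin{equation}
U_k=\E[e_k],\qquad V_k=\frac{\tau}{2^k}\E[Ne_k],\qquad R_k=\frac\tau\lambda\E[\chi e_k].
\end{equation}
At the top level, define
\begin{equation}
U_\tp=H^2(p,\tilde p),\qquad V_\tp=\sum_\xi\frac{\tau N}{\ell}\Big(\sqrt{p(\xi)}-\sqrt{\tilde p(\xi)}\Big)^2 .
\end{equation}
Equations~(\ref{eq:w}) and~(\ref{eq:j}) give
\begin{equation}
\label{eq:UVR}
U_k+V_k+R_k\le12\delta,\qquad U_\tp+V_\tp\le12\delta .
\end{equation}

We will evaluate observables by revealing a trajectory one output at a time. The following form of the Hellinger chain rule~\cite{jayram,foster} controls the result. We include a proof to fix the constant.

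\begin{lemma}
\label{lem}
Suppose that a procedure reveals values $o_1,o_2,\dots$ and returns a function of them when it stops. Given the earlier values, let $o_i$ have law $p_i$ in the true process and $q_i$ in the generated one. If the procedure stops almost surely in the true process, the two laws of its result satisfy
\begin{equation}
\TV\le2\Big(\E\sum_iH^2(p_i,q_i)\Big)^{1/2},
\end{equation}
where the expectation refers to the true process.
\end{lemma}

\emph{Proof.} Pad the sequence with a dummy value after the procedure stops. In the true process let $\rho_i=\sqrt{q_i(o_i)/p_i(o_i)}$, $Z_i=\rho_1\cdots\rho_i$ and $H_i=H(p_i,q_i)$. Given the past, $\E(1-\rho_i)=H_i^2/2$ and $\E(1-\rho_i)^2\le H_i^2$.

Let $\psi(z)=[\max(1-z,0)]^2$. For $0\le z\le1$, given the past,
\begin{equation}
\E\,\psi(z\rho_i)\le\E\big[(1-z)+z(1-\rho_i)\big]^2\le\psi(z)+z(1-z)H_i^2+z^2H_i^2\le\psi(z)+H_i^2 .
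\end{equation}
For $z>1$ the final bound also holds, since $\psi(z\rho_i)\le(1-\rho_i)^2$. As $Z_0=1$, induction gives $\E\,\psi(Z_h)\le\E\sum_iH_i^2$ for every $h$.

The distance between the two laws of the first $h$ values is
\begin{equation}
\E\max(1-Z_h^2,0)\le2\,\E\max(1-Z_h,0)\le2\sqrt{\E\,\psi(Z_h)} .
\end{equation}
The distance between the results exceeds this by at most the true probability of not having stopped by stage $h$. Letting $h\to\infty$ ends the proof. $\square$

We call $\E\sum_iH^2(p_i,q_i)$ the \emph{cost} of the procedure.

\section{Proof of the equilibrium bound}
\label{app:eq}

We first bound the cost of revealing a top-level descriptor after an earlier one with right endpoint $y$. Write $p=\pi\otimes F$ and $\tilde p=\tilde\pi\otimes\tilde F$, where $F$ and $\tilde F$ are the laws of the right endpoint and the count given the left endpoint. Taking marginals gives $H(\pi,\tilde\pi)\le\sqrt{U_\tp}$.

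If the two blocks are adjacent, the cost is
\begin{equation}
\label{eq:fwd}
\sum_y\pi(y)H^2\big(F(\cdot|y),\tilde F(\cdot|y)\big)=H^2(p,\pi\otimes\tilde F)\le\big[H(p,\tilde p)+H(\tilde\pi,\pi)\big]^2\le4U_\tp .
\end{equation}

Suppose instead that $g\ge1$ blocks lie between them, and let $P_\ell$ be the $\ell$-step transition matrix of $y_t$. The new descriptor has conditional law $P_\ell^g(y,\cdot)\otimes F$ in the true process and $\tilde p$ in the generated one. The square root of the cost is at most $H(\pi\otimes P_\ell^g,\pi\otimes\pi)+H(p,\tilde p)$. Applying $P_\ell^{g-1}$ to the second component shows that the first term is largest for $g=1$. In that case,
\begin{equation}
H(\pi\otimes P_\ell,\pi\otimes\pi)\le H(\pi\otimes P_\ell,\tilde\pi\otimes\tilde\pi)+H(\tilde\pi\otimes\tilde\pi,\pi\otimes\pi)\le(1+\sqrt2)\sqrt{U_\tp},
\end{equation}
because $H^2$ is subadditive for product laws. The cost is thus at most $(2+\sqrt2)^2U_\tp\le12U_\tp$.

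By ergodicity, the time average in Theorem~\ref{th:eq} is an expectation with $t$ uniform in $\{1,\dots,\ell\}$. Draw $t$, and reveal from left to right the descriptors of the top-level blocks containing the times $t+t_i$. The first costs $U_\tp$, and each of the others at most $12U_\tp$.

Then reveal, from coarse to fine, the splits of all blocks containing these times. There are at most $r$ of each order. Their positions do not depend on the trajectory, so by Appendix~\ref{app:gen} each split of order $k$ costs $U_k$. The $r$ states are now known, at a total cost of at most
\begin{equation}
\label{eq:costeq}
(12r-11)\,U_\tp+r\sum_{k=1}^nU_k .
\end{equation}
Equation~(\ref{eq:UVR}), Lemma~\ref{lem} and $2\sqrt{12}<7$ give Eq.~(\ref{eq:corr}). $\square$

\section{Proof of the kinetic bounds}
\label{app:kin}

\emph{Mean passage time.} Counts are exact, so $\sum_\xi N\tilde p(\xi)=\ell/\tilde\tau$. The vectors with components $\sqrt{\tau Np(\xi)/\ell}$ and $\sqrt{\tau N\tilde p(\xi)/\ell}$ have Euclidean norms $1$ and $\sqrt{\tau/\tilde\tau}$. Their distance is $\sqrt{V_\tp}$, so
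\begin{equation}
\label{eq:costtau}
\big|\sqrt{\tau/\tilde\tau}-1\big|\le\sqrt{V_\tp}.
\end{equation}
This proves Eq.~(\ref{eq:tau}). In particular, $\tilde\tau$ is finite for $\delta<1/12$.

\emph{Selecting a typical passage.} Let $\mathcal P$ be the set of passage times. The true average over passages of a quantity $f(t)$ is
\begin{equation}
\E^*f=\frac\tau\ell\,\E\sum_{t\in\mathcal P\cap(0,\ell]}f(t).
\end{equation}
By ergodicity, the same formula with $\tilde\tau$ holds for the generated process.

This average can be sampled as follows. Draw the descriptor of $(0,\ell]$ from the size-biased law $p^*=\tau Np/\ell$, and select the passage of rank $i$, with $i$ uniform in $\{1,\dots,N\}$. The bias depends only on this descriptor, so the conditional law of everything else is unchanged. For the generated process, $\tilde p^*=\tilde\tau N\tilde p/\ell$ is used instead. With $c=\sum\sqrt{p^*\tilde p^*}\in[0,1]$,
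\begin{equation}
\label{eq:biased}
V_\tp=\big\|\sqrt{p^*}-\sqrt{\tau/\tilde\tau}\,\sqrt{\tilde p^*}\big\|^2\ge1-c^2\ge1-c=\tfrac12H^2(p^*,\tilde p^*).
\end{equation}

\emph{The procedure.} To descend to a time means to reveal, from coarse to fine, the splits of the blocks containing it, skipping those already known. This reveals the states at that time and at the preceding one. A passage of given rank can be reached in this way, because each split tells which half contains it. In both processes we proceed as follows.
\begin{enumerate}
\item Reveal the size-biased descriptor and the rank $i$.
\item Descend to the passage of rank $i$. This gives $t$ and $s_t$.
\item If $i=N$, reveal the following top-level descriptors until one has a nonzero count.
\item Descend to the next passage. This gives $t^+$, and hence $W$.
\item If the transition path is required, descend to $t^+-1,t^+-2,\dots$ as long as no frame in a well has been found going backward from $t^+-1$.
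\end{enumerate}
Each revealed split has conditional law $S_k$ or $\tilde S_k$. Each new top-level block has conditional law $F$ or $\tilde F$.

\emph{A counting identity.} Let $\mathcal U$ be a random set of times, each assigned to exactly one passage, and let $\varphi(u)\ge0$. Suppose that $\mathcal U$, the assignment and $\varphi$ are functions of the trajectory that commute with shifts by $\ell$. Then
\begin{equation}
\label{eq:count}
\E^*\sum_{u\ \text{assigned to}\ t}\varphi(u)=\frac\tau\ell\,\E\sum_{u\in\mathcal U\cap(0,\ell]}\varphi(u).
\end{equation}
To see this, group the pairs $(t,u)$ on the left according to the top-level block containing $u$. By stationarity, each group can be shifted so that $u\in(0,\ell]$. The time $t$ then runs over all of $\mathcal P$, and each $u$ is counted once.

\emph{Costs.} Step 1 costs at most $2V_\tp$ by Eq.~(\ref{eq:biased}), since the rank has the same conditional law in both processes.

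For steps 2 and 4, take $\mathcal U=\mathcal P$, and let $\varphi(u)$ be the value of $e_k$ on the block of order $k$ containing $u$. Assign each passage to itself for step 2, and to the preceding passage for step 4. In both cases the right side of Eq.~(\ref{eq:count}) is $(\tau/\ell)(\ell/2^k)\E[Ne_k]=V_k$. Each of these steps thus costs at most $\sum_kV_k$.

Step 3 reveals the block $(u,u+\ell]$ exactly when $u$ is a multiple of $\ell$ with $t\le u<t^+$. Every multiple of $\ell$ satisfies these inequalities for exactly one passage $t$. Take $\varphi(u)=H^2(F(\cdot|y_u),\tilde F(\cdot|y_u))$. Equations~(\ref{eq:count}) and~(\ref{eq:fwd}) bound the cost by $4(\tau/\ell)U_\tp$.

A block first split in step 5 contains a time strictly between $t^\circ$ and $t^+$, but does not contain $t^+$. Its right end $u$ therefore satisfies $t^\circ<u<t^+$, so that $\chi=1$. Let $\mathcal U$ be the set of right ends of blocks of order $k$ with $\chi=1$. Assign each to the last passage before it, and let $\varphi(u)$ be the value of $e_k$ on the block ending at $u$. The cost at order $k$ is at most $(\tau/2^k)\E[\chi e_k]=\lambda2^{-k}R_k$.

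The total cost is therefore at most
\begin{equation}
\label{eq:costkin}
2V_\tp+\frac{4\tau}{\ell}U_\tp+2\sum_{k=1}^nV_k+\lambda\sum_{k=1}^n2^{-k}R_k ,
\end{equation}
where the last term is absent if the path is not required. Equation~(\ref{eq:UVR}) and Lemma~\ref{lem} give Eqs.~(\ref{eq:fpt}) and~(\ref{eq:path}). $\square$

\section{Choice of the block length and effect of faulty Generators}
\label{app:length}

\emph{Independent anchors.} Let $\tmix$ be the first time at which the law of $y_t$ is within $1/4$ of $\pi$ in total variation, from every state in the support of $\pi$. After $h\,\tmix$ steps the distance is at most $2^{-h}$~\cite{levin}.

Let $p^0$ be the top-level law given by exact Generators, with independent anchors of law $\pi$ and the true conditional law of $N$. Where that law is undefined, any admissible count is used. Then $\TV(p,p^0)\le2^{-\lfloor\ell/\tmix\rfloor}$. Since $N\le\ell$ and $\tau\ge1$, we have $w_\tp\le\tau$, so
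\begin{equation}
\label{eq:p0}
\sum w_\tp|p-p^0|\le2\beta .
\end{equation}
By Eq.~(\ref{eq:j}), $j(a,b)\le|a-b|/2$. The gap of $p^0$ is therefore at most $\beta$.

\emph{Proof of Proposition~\ref{pr:fault}.} By convexity, the two components of each law can be treated separately. For splits, Eq.~(\ref{eq:j}) and $\E w_k\le1$ give $\delta_k\le\varepsilon^2/2+\eta\log2$.

At the top level, the accurate component $q$ satisfies $|q-p^0|\le\varepsilon p^0$. Hence
\begin{equation}
j(p,q)\le2\big(\sqrt p-\sqrt{p^0}\big)^2+2\big(\sqrt{p^0}-\sqrt q\big)^2\le2|p-p^0|+2\varepsilon^2p^0 .
\end{equation}
By Eq.~(\ref{eq:p0}) and $\sum w_\tp\,p=2/3$, its gap is at most $4\beta+2\varepsilon^2(2/3+2\beta)\le2\varepsilon^2+8\beta$. The faulty component contributes at most $\frac12\eta\log2\,[2/3+(1+\kappa)/3]\le\kappa\eta$. $\square$

\emph{The double well.} In Ref.~\onlinecite{lpm} a particle on $\{0,\dots,L\}$ hops from site $i$ to each neighbor at a rate $\gamma_i\propto e^{E_i/k_BT}$. The wells are the sites $L/4$ and $3L/4$. We assume $2\gamma_i\Delta t\le1$ at these sites, which holds for the parameters of that work.

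The equilibrium flux $J$ in one direction is the same on all bonds. The mean round-trip time between sites $i$ and $i'$ in continuous time is thus $|i-i'|/J$. Observing only snapshots can only delay an arrival, so $2\tau\ge L/(2J)$. Every continuous mean hitting time is consequently at most $4\tau$.

Run two copies independently until they meet, and together afterwards. They have met by the time the left one reaches $L$, which takes at most $4\tau$ on average. Their labels agree once a common snapshot falls in a well. On reaching a well, the particle stays there for a full step with probability at least $1/e$. The mean coupling time is therefore at most $4\tau+e(4\tau+1)<18\tau$. Markov's inequality gives $\tmix\le\lceil72\tau\rceil$.

\section{Proof of the finite-data bound}
\label{app:data}

We use the following property of $\rho$-estimators~\cite{baraud}. Suppose that $K$ independent, identically distributed input--output pairs and $M$ candidate conditional laws are given. Let $\mathcal E$ be the squared Hellinger error of a candidate, averaged over the inputs. One can select a candidate with
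\begin{equation}
\label{eq:rho}
\E\,\mathcal E\le C_0\big[\min\mathcal E+(\log2M)/K\big],
\end{equation}
where $C_0$ is universal and the minimum is over the candidates.

By Markov's inequality, a segment contains at least $\lceil2m\rceil$ passages with probability at most $1/2$, from any initial state. The strong Markov property gives $\Pr(N\ge h\lceil2m\rceil)\le2^{-h}$. Therefore
\begin{equation}
\label{eq:tail}
\E[N;\,N>\bar N]\le\lceil2m\rceil\sum_{h\ge\lceil\log_2K\rceil}(h+1)2^{-h}\le6\bar N/K .
\end{equation}

At the top level we apply Eq.~(\ref{eq:rho}) to the $K$ descriptors, so that $\mathcal E=U_\tp$. Since $\tau\le\ell$ and the candidates vanish for $N>\bar N$, we have $V_\tp\le\bar N(\mathcal E+6/K)$.

At order $k$ we extract one example from each segment. With probability $1/2$ we take a uniformly chosen block. Otherwise we draw $i$ uniformly in $\{1,\dots,\bar N\}$ and take the block containing the passage of rank $i$. If there is no such passage, we use a dummy example on which all candidates are exact. The choice depends only on descriptors of order $k$, so the split still has conditional law $S_k$. From $e_k\le2$, $1\le\ell/\tau\le\bar N$ and Eq.~(\ref{eq:tail}),
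\begin{equation}
\mathcal E\le U_k+V_k,\qquad U_k\le2\mathcal E,\qquad V_k\le\bar N\,(2\mathcal E+12/K).
\end{equation}

At each level $\min\mathcal E\le12\delta$, by Eq.~(\ref{eq:UVR}). The selected candidates thus satisfy $\E(U+V)\le C_1\bar N[\delta+(\log2M)/K]$, with $C_1$ universal. Inserting this in Eqs.~(\ref{eq:costeq}), (\ref{eq:costtau}) and~(\ref{eq:costkin}), and using Jensen's inequality, proves Proposition~\ref{pr:data}. If the selected model makes no passages, its first-passage error is counted as $1$. The bound still holds in that case, because $V_\tp=1$. $\square$

\begin{thebibliography}{99}

\bibitem{goodfellow} I. Goodfellow \emph{et al.}, ``Generative adversarial nets,'' Adv. Neural Inf. Process. Syst. \textbf{27} (2014).

\bibitem{mirza} M. Mirza and S. Osindero, ``Conditional generative adversarial nets,'' arXiv:1411.1784 (2014).

\bibitem{yeo} K. Yeo, Z. Li, and W. Gifford, ``Generative adversarial network for probabilistic forecast of random dynamical systems,'' SIAM J. Sci. Comput. \textbf{44}, A2150 (2022).

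\bibitem{stinis} P. Stinis, C. Daskalakis, and P. J. Atzberger, ``SDYN-GANs: Adversarial learning methods for multistep generative models for general order stochastic dynamics,'' arXiv:2302.03663 (2023).

\bibitem{lpm} D. Lanzoni, O. Pierre-Louis, and F. Montalenti, ``Accurate generation of stochastic dynamics based on multi-model Generative Adversarial Networks,'' arXiv:2305.15920 (2023).

\bibitem{lpbm} D. Lanzoni, O. Pierre-Louis, R. Bergamaschini, and F. Montalenti, ``Learning Kinetic Monte Carlo stochastic dynamics with Deep Generative Adversarial Networks,'' arXiv:2507.21763 (2025).

\bibitem{tan} Y.-y. Tan, J. Li, and L. Wang, ``Generative modeling of stochastic dynamics for long-time evolution,'' arXiv:2610.00546 (2026).

\bibitem{xu} A. Xu, ``A Doeblin-anchored contrastive chart for learning Markov transition kernels,'' arXiv:2606.02232 (2026).

\bibitem{jayram} T. S. Jayram, ``Hellinger strikes back: A note on the multi-party information complexity of AND,'' in \emph{APPROX-RANDOM} (2009).

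\bibitem{foster} D. J. Foster, Y. Han, J. Qian, and A. Rakhlin, ``Online estimation via offline estimation: An information-theoretic framework,'' Adv. Neural Inf. Process. Syst. \textbf{37} (2024).

\bibitem{fbm} D. J. Foster, A. Block, and D. Misra, ``Is behavior cloning all you need? Understanding horizon in imitation learning,'' arXiv:2407.15007 (2024).

\bibitem{rohatgi} D. Rohatgi, A. Block, A. Huang, A. Krishnamurthy, and D. J. Foster, ``Computational-statistical tradeoffs at the next-token prediction barrier: Autoregressive and imitation learning under misspecification,'' arXiv:2502.12465 (2025).

\bibitem{naomi} Y. Liu, R. Yu, S. Zheng, E. Zhan, and Y. Yue, ``NAOMI: Non-autoregressive multiresolution sequence imputation,'' Adv. Neural Inf. Process. Syst. \textbf{32} (2019).

\bibitem{nuwa} S. Yin \emph{et al.}, ``NUWA-XL: Diffusion over diffusion for extremely long video generation,'' arXiv:2303.12346 (2023).

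\bibitem{dcarl} J. Ouyang, W. Teng, G. Chen, Y. Zhao, and H. Chen, ``DCARL: A divide-and-conquer framework for autoregressive long-trajectory video generation,'' arXiv:2603.24835 (2026).

\bibitem{ats} M. Bendel, S. W. Bailey, M. Vaidya, S. Badam, and X. He, ``Goodbye drift: Anchored tree sampling for long-horizon video-to-video generation,'' arXiv:2605.20476 (2026).

\bibitem{ito} M. Schreiner, O. Winther, and S. Olsson, ``Implicit transfer operator learning: Multiple time-resolution models for molecular dynamics,'' Adv. Neural Inf. Process. Syst. \textbf{36} (2023).

\bibitem{mdgen} B. Jing, H. St\"ark, T. Jaakkola, and B. Berger, ``Generative modeling of molecular dynamics trajectories,'' arXiv:2409.17808 (2024).

\bibitem{kolaczyk} E. D. Kolaczyk, ``Bayesian multiscale models for Poisson processes,'' J. Am. Stat. Assoc. \textbf{94}, 920 (1999).

\bibitem{beskos} A. Beskos, S. Peluchetti, and G. Roberts, ``$\varepsilon$-strong simulation of the Brownian path,'' Bernoulli \textbf{18}, 1223 (2012).

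\bibitem{vanerp} T. S. van Erp, D. Moroni, and P. G. Bolhuis, ``A novel path sampling method for the calculation of rate constants,'' J. Chem. Phys. \textbf{118}, 7762 (2003).

\bibitem{tpt} P. Metzner, C. Sch\"utte, and E. Vanden-Eijnden, ``Transition path theory for Markov jump processes,'' Multiscale Model. Simul. \textbf{7}, 1192 (2009).

\bibitem{lpp} R. Lyons, R. Pemantle, and Y. Peres, ``Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes,'' Ann. Probab. \textbf{23}, 1125 (1995).

\bibitem{arjovsky} M. Arjovsky and L. Bottou, ``Towards principled methods for training generative adversarial networks,'' arXiv:1701.04862 (2017).

\bibitem{theis} L. Theis, A. van den Oord, and M. Bethge, ``A note on the evaluation of generative models,'' arXiv:1511.01844 (2015).

\bibitem{levin} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed. (American Mathematical Society, 2017).

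\bibitem{baraud} Y. Baraud and L. Birg\'e, ``Rho-estimators revisited: General theory and applications,'' Ann. Stat. \textbf{46}, 3767 (2018).

\end{thebibliography}

\end{document}
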